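\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[$N$-solitons of the fractional KdV equation]{A short construction of smooth $N$-soliton solutions of the fractional Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eychenne's theorem on the existence of $N$-soliton solutions of
$$
\partial_t u-\partial_x\left(|D|^{\alpha}u-u^2\right)=0,\qquad \alpha\in\left(\tfrac12,2\right).
$$
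The energy is not localized, and neither pseudo-differential calculus nor a topological argument is needed. The dispersive term is handled by one exact weighted identity. Only the classical Cauchy theory for smooth data is used, so the result is unconditional for every $\alpha$ in this range. The solutions are smooth, their asymptotic positions can be prescribed, and the error can be made $O(t^{-p})$ in all Sobolev norms for any $p<\alpha+\frac12$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The fractional Korteweg-de Vries equation}

This paper concerns real-valued solutions of
\begin{equation}\label{fkdv}
\partial_t u=\partial_x\left(|D|^{\alpha}u-u^2\right),\qquad (t,x)\in\R\times\R,
\end{equation}
where $|D|^{\alpha}$ is the Fourier multiplier with symbol $|\xi|^{\alpha}$. This family contains the Benjamin-Ono equation ($\alpha=1$) and the KdV equation ($\alpha=2$). Smooth solutions conserve the mass $\int u^2$ and the energy
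$$
E(u)=\frac12\int\big(|D|^{\frac\alpha2}u\big)^2-\frac13\int u^3 .
$$
Throughout, $\alpha$ lies in the mass-subcritical range $\left(\frac12,2\right)$.

Global well-posedness in the energy space $H^{\frac\alpha2}$ is delicate. It is known for $\alpha\ge1$ (see \cite{HIKK} and its references). Molinet, Pilod and Vento extended it to $\alpha>\frac67$ in \cite{MPV1} and to $\alpha>\frac45$ in \cite{MPV2}. We use none of these results. We only need the following classical consequence of the energy method, where $H^\infty=\bigcap_sH^s(\R)$.

\begin{theorem}[\cite{Saut,ABFS}; see also \cite{LPS}]\label{thm:local}
For $u_0\in H^\infty$ and $S\in\R$, equation \eqref{fkdv} has a unique maximal solution $u\in C^1(I:H^\infty)$ with $u(S)=u_0$, defined on an open interval $I\ni S$. The norm $\|u(t)\|_{H^2}$ is unbounded near any finite endpoint of $I$.
\end{theorem}

\subsection{Solitary wave solutions}

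Let $Q$ be the ground state of $|D|^\alpha Q+Q-Q^2=0$, that is, the even positive solution which optimizes the associated Gagliardo-Nirenberg inequality. For $c>0$, the function $Q_c(x)=cQ(c^{\frac1\alpha}x)$ solves
\begin{equation}\label{eqQ}
|D|^\alpha Q_c+cQ_c-Q_c^2=0,
\end{equation}
and $Q_c(x-ct)$ solves \eqref{fkdv}. The existence of $Q$ goes back to Weinstein \cite{W87}, and its uniqueness is due to Frank and Lenzmann \cite{FL}. The facts we need are in \cite[Proposition 1.1 and Theorem 2.1]{FL} and \cite[Section 3]{FLS}.

\begin{theorem}[\cite{FL,FLS}]\label{thm:Q}
The ground state belongs to $H^{\alpha+1}$ and has the following properties.
\begin{enumerate}
\item (\textit{Decay}) For some $C>0$,
\begin{equation}\label{decay}
C^{-1}\langle x\rangle^{-1-\alpha}\le Q(x)\le C\langle x\rangle^{-1-\alpha},\qquad |Q'(x)|\le C\langle x\rangle^{-2-\alpha}.
\end{equation}
\item (\textit{Linearized operator}) The operator $\cL=|D|^\alpha+1-2Q$ on $L^2$, whose essential spectrum is $[1,\infty)$, has exactly one negative eigenvalue, counted with multiplicity. Its kernel is spanned by $Q'$.
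\end{enumerate}
\end{theorem}

Iterating $Q=(1+|D|^\alpha)^{-1}Q^2$ shows that $Q\in H^\infty$. Moreover,
\begin{equation}\label{derQ}
|Q^{(m)}|\le C_mQ\qquad\text{for all }m\ge0 .
\end{equation}
To see this for $m\geq1$, apply the interpolation inequality $\|g^{(l)}\|_{L^\infty(I)}\le C\|g\|_{L^\infty(I)}^{1-l/n}\|g\|_{C^n(I)}^{l/n}$ on $I=[x,x+1]$, with $g=Q'$ and $l=m-1$. Take $n$ so large that $(2+\alpha)(1-l/n)\ge1+\alpha$, and use \eqref{decay}.

\subsection{$N$-soliton solutions}

Solutions which behave like a sum of solitary waves as $t\to+\infty$ were constructed for the generalized KdV equations by Martel \cite{Martel}, building on \cite{Merle,MMT}. For the Benjamin-Ono equation they are explicit \cite{Matsuno}. Strongly interacting waves with a common limiting speed have been constructed for related non-local equations in \cite{EV,LW}.

For \eqref{fkdv} and $0<c_1<\dots<c_N$, Eychenne \cite{Eychenne} obtained a solution $U\in C^0([T_0,\infty):H^{\frac\alpha2})$ and $C^1$ functions $\rho_j$ such that, for $t\ge T_0$,
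\begin{equation}\label{eych}
\begin{gathered}
\Big\|U(t)-\sum_{j=1}^NQ_{c_j}(\cdot-\rho_j(t))\Big\|_{H^{\frac\alpha2}}\le C_0t^{-\frac\alpha2},\\
|\rho_j(t)-c_jt|\le t^{1-\frac\alpha4},\qquad|\rho_j'(t)-c_j|\le C_0t^{-\frac\alpha2}.
\end{gathered}
\end{equation}
For $\alpha\le\frac67$, his proof takes well-posedness and weak continuity of the flow in $H^{\frac\alpha2}$ as hypotheses. We give a shorter proof, which yields the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\alpha\in\left(\frac12,2\right)$, $0<c_1<\dots<c_N$, $x_1,\dots,x_N\in\R$, and let $p$ satisfy
\begin{equation}\label{p}
\max\Big(1,\frac{\alpha+1}2\Big)<p<\alpha+\frac12 .
\end{equation}
There exist $T_0>0$, functions $\rho_1,\dots,\rho_N\in C^1([T_0,\infty))$ and a solution $U\in C^1([T_0,\infty):H^\infty)$ of \eqref{fkdv} such that, for all $t\ge T_0$, $s\ge0$ and $1\le j\le N$,
\begin{gather}
\Big\|U(t)-\sum_{l=1}^NQ_{c_l}(\cdot-\rho_l(t))\Big\|_{H^s}\le C_st^{-p},\label{main1}\\
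|\rho_j(t)-c_jt-x_j|\le Ct^{1-p},\qquad|\rho_j'(t)-c_j|\le Ct^{-p}.\label{main2}
\end{gather}
\end{theorem}

\begin{remark}
The interval \eqref{p} is not empty because $\alpha>\frac12$. Since $p>1>\frac\alpha2$, taking $x_j=0$ and $s=\frac\alpha2$ and enlarging $T_0$ gives \eqref{eych}, with no hypothesis on the Cauchy problem.
\end{remark}

\begin{remark}
It was asked in \cite{Eychenne} whether $U$ is smooth and whether $\rho_j(t)$ drifts away from $c_jt$. The solutions built here are smooth and have no drift. We do not address uniqueness.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

The general scheme is that of \cite{Merle,Martel,Eychenne}. We solve the equation backwards from a sum of solitary waves at a large time $S$, prove estimates independent of $S$, and let $S\to\infty$. Write $u=R+\eta$, where $R$ is the modulated sum of solitary waves. There are two estimates on $\eta$.

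The first concerns the quantity
$$
G(t)=F(t,u)-F(t,R),\qquad F(t,v)=E(v)+\frac12\int\theta\Big(\frac xt\Big)v^2,
$$
where $\theta$ is non-decreasing and equals $c_j$ near $c_j$. The variation of the weighted mass has the wrong sign for a backward estimate. The remedy in \cite{Martel,Eychenne} is to localize the energy as well, and for \eqref{fkdv} this is what requires the non-symmetric commutator estimates of \cite{Eychenne}. We keep the bad term and compute its size instead. If $\theta'$ exceeds $1$ only slightly, this term is at most about $\frac{\alpha+1}tG$. Hence $t^{2p}G$ is almost non-decreasing as soon as $2p>\alpha+1$. Subtracting $F(t,R)$ removes the leading interaction between the waves, and the remaining errors allow any $p<\alpha+\frac12$. Since we can take $p>1$, the modulation equations are integrable in time, and no shooting argument is needed.

The idea of using a weight close to $x/t$ between the solitons, and of absorbing the resulting loss in a power of $t$, is due to Martel and Merle \cite{MM}, for the energy-critical wave equation.

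The second estimate is Kato's local smoothing argument \cite{Kato}, with a primitive of $R$ as the weight. It bounds every Sobolev norm of $\eta$, which makes the passage to the limit elementary. Kato's argument was used to prove smoothness of non-dispersive solutions of the generalized KdV equations in \cite{LM}.

Both estimates rest on the identity of Lemma \ref{lem:kato}. It is an exact form of the commutator expansions of \cite{GV,KMR}, and it is related to the fractional Pohozaev identity of \cite{DFW}.

Section \ref{sec:cons} reduces the theorem to a bootstrap estimate. Section \ref{sec:weight} contains the weighted estimates, and Section \ref{sec:boot} proves the bootstrap estimate. The coercivity property used there is proved in Appendix \ref{app}.

\subsection{Notation}

\begin{enumerate}
\item We fix $\alpha$, $p$, $(c_j)$ and $(x_j)$ as in Theorem \ref{thm:main}, and set $\sigma=\min\left(p-1,\alpha+\frac12-p\right)$. Thus
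\begin{equation}\label{sigma}
0<\sigma<\alpha,\qquad 1+\sigma\le p,\qquad p+\sigma\le\alpha+\tfrac12 .
\end{equation}
\item The time $T_0\ge1$ is large and depends only on these parameters. Constants denoted by $C$, $\lesssim$ or $O(\cdot)$ may depend on these parameters and on the number of derivatives involved, but never on $t$, $S$ or $T_0$.
\item Integrals are taken over $\R$ or $\R^2$ in the space variables, and $\langle x\rangle=(1+x^2)^{\frac12}$.
\end{enumerate}

\section{Construction of the asymptotic $N$-soliton}\label{sec:cons}

\subsection{Modulation of the geometrical parameters}

Given a solution $u$ with values in $H^\infty$ and positions $\rho(t)\in\R^N$, set
$$
R_j=Q_{c_j}(\cdot-\rho_j(t)),\qquad R=\sum_jR_j,\qquad P=R^2-\sum_jR_j^2=\sum_{j\ne l}R_jR_l,\qquad\eta=u-R .
$$
If $\rho$ is $C^1$, then \eqref{fkdv} and \eqref{eqQ} give
\begin{equation}\label{eta}
\partial_t\eta=\partial_x\left(|D|^\alpha\eta-2R\eta-\eta^2-P\right)+\sum_l(\rho_l'-c_l)\partial_xR_l .
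\end{equation}
We will work under the following conditions, for $1\le j\le N$:
\begin{gather}
\int\eta\,\partial_xR_j=0,\label{orth}\\
\|\eta(t)\|_{H^2}\le t^{-p},\qquad|\rho_j(t)-c_jt-x_j|\le1 .\label{boot}
\end{gather}
Note that \eqref{boot} implies $\|\eta\|_{W^{1,\infty}}\lesssim t^{-p}$. It also implies, for $t\ge T_0$, that each point $x$ is at distance $\gtrsim t$ from all the $\rho_j(t)$ except at most one. By \eqref{decay} and \eqref{derQ}, we then have the pointwise bounds
\begin{equation}\label{inter}
|\partial_x^mR_j|\lesssim R_j,\qquad R_jR_l\lesssim t^{-1-\alpha}R\quad(j\ne l),\qquad|\partial_x^mP|\lesssim t^{-1-\alpha}R .
\end{equation}

\begin{lemma}[Modulation]\label{lem:mod}
Let $u$ be defined near a time $t_1\ge T_0$, and assume that \eqref{orth}--\eqref{boot} hold at $t_1$ for some $\rho(t_1)\in\R^N$. Then $\rho$ has a locally unique continuous extension near $t_1$ which satisfies \eqref{orth}. This extension is $C^1$, and
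\begin{equation}\label{rho}
|\rho_j'(t_1)-c_j|\lesssim t_1^{-p}.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand sides of \eqref{orth} are $C^1$ functions of $(t,\rho)$, and their Jacobian matrix in $\rho$ is
$$
M_{jl}=\int\partial_xR_j\,\partial_xR_l-\delta_{jl}\int\eta\,\partial_x^2R_j .
$$
At time $t_1$, \eqref{boot} and \eqref{inter} give $M_{jl}=\delta_{jl}\|Q_{c_j}'\|_{L^2}^2+O(t_1^{-p})$. So $M$ has a uniformly bounded inverse, and the implicit function theorem applies. Differentiating \eqref{orth} in time and using \eqref{eta}, we find
$$
\sum_lM_{jl}(\rho_l'-c_l)=\int\left(|D|^\alpha\eta+c_j\eta-2R\eta-\eta^2-P\right)\partial_x^2R_j .
$$
At time $t_1$ the right-hand side is $O(t_1^{-p})$, which proves \eqref{rho}.
\end{proof}

\subsection{Bootstrap setting}

For $S>T_0$, let $u$ be the solution given by Theorem \ref{thm:local} with $u(S)=\sum_jQ_{c_j}(\cdot-c_jS-x_j)$. We take
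\begin{equation}\label{final}
\rho_j(S)=c_jS+x_j,\qquad\text{so that}\qquad\eta(S)=0 .
\end{equation}
The next proposition is proved in Section \ref{sec:boot}.

\begin{proposition}[Bootstrap estimate]\label{prop:boot}
Let $T_0\le t^*<S$. Assume that $u$ exists on $(t^*,S]$ and that $\rho\in C^1((t^*,S]:\R^N)$ satisfies \eqref{orth}, \eqref{boot} and \eqref{final}. Then, for all $s\ge0$ and $t\in(t^*,S]$,
$$
\|\eta(t)\|_{H^s}\le C_st^{-p-\frac\sigma4}.
$$
\end{proposition}

\begin{proposition}[Uniform estimates]\label{prop:unif}
For every $S>T_0$, the solution $u$ exists on $[T_0,S]$, and there is $\rho\in C^1([T_0,S]:\R^N)$ such that \eqref{orth}, \eqref{boot}, \eqref{main1} and \eqref{main2} hold on $[T_0,S]$, with $u$ in place of $U$.
\end{proposition}

\begin{proof}[Proof assuming Proposition \ref{prop:boot}]
By \eqref{final} and Lemma \ref{lem:mod}, the hypotheses of Proposition \ref{prop:boot} hold on some interval $(t^*,S]$. Take the largest such interval with $t^*\ge T_0$. On it we have \eqref{rho}, and integrating \eqref{rho} from $t$ to $S$ gives \eqref{main2}, because $p>1$. Proposition \ref{prop:boot} gives \eqref{main1}. For $T_0$ large, these two results also give
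\begin{equation}\label{improved}
\|\eta(t)\|_{H^2}\le\tfrac12t^{-p},\qquad|\rho_j(t)-c_jt-x_j|\le\tfrac12 .
\end{equation}
Since $\|u\|_{H^2}$ and $\rho'$ are bounded, $u$ exists near $t^*$ and $\rho$ has a limit at $t^*$. By continuity, \eqref{orth} and \eqref{improved} hold at $t^*$. Lemma \ref{lem:mod} then continues $\rho$ past $t^*$ as a $C^1$ function, and \eqref{orth}--\eqref{boot} persist for a short time. Hence $t^*=T_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:boot}}

Let $(u_n,\rho^n)$ be given by Proposition \ref{prop:unif} with $S=T_0+n$. The functions $u_n$, and hence $\partial_tu_n$, are bounded in every $H^s$, uniformly in $n$ and $t$. The functions $\rho^n$ are uniformly Lipschitz and locally bounded. By the theorems of Arzel\`a-Ascoli and Rellich and a diagonal argument, there is a subsequence along which
$$
\rho^n\to\rho\ \text{ in }\R^N,\qquad u_n\to U\ \text{ in }L^2_{\mathrm{loc}}(\R),
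$$
locally uniformly on $[T_0,\infty)$. Then $u_n(t)\rightharpoonup U(t)$ in every $H^s$ for each $t$, and $U$ is Lipschitz in time with values in every $H^s$.

Test the identity
$$
u_n(t)=u_n(T_0)+\int_{T_0}^t\partial_x\left(|D|^\alpha u_n-u_n^2\right)d\tau
$$
against a function in $C_c^\infty(\R)$. We can pass to the limit, by weak convergence in the linear terms and by local strong convergence in the quadratic term. So $U$ satisfies the same identity, and it is a solution of \eqref{fkdv} in $C^1([T_0,\infty):H^\infty)$.

The properties \eqref{orth}, \eqref{boot}, \eqref{main1} and the first bound in \eqref{main2} pass to the weak limit. Lemma \ref{lem:mod}, applied to $U$ at each $t_1>T_0$, shows that $\rho$ is $C^1$ and gives the second bound in \eqref{main2}. Replacing $T_0$ by $T_0+1$ ends the proof.\qed

\section{Weighted estimates}\label{sec:weight}

\subsection{A weighted identity}

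Define $\gamma>0$ by $|\xi|^\alpha=\gamma\int(1-\cos z\xi)|z|^{-1-\alpha}dz$. For a bounded function $a$ on $\R^2$, set
$$
\cN[a](f)=\frac\gamma2\iint a(x,y)\frac{(f(x)-f(y))^2}{|x-y|^{1+\alpha}}\,dx\,dy .
$$
By Plancherel's theorem, $\cN[1](f)=\||D|^{\frac\alpha2}f\|_{L^2}^2$. For a function $g$ on $\R$, we write $\overline g(x,y)=\frac1{y-x}\int_x^yg$ for its mean value between $x$ and $y$.

\begin{lemma}\label{lem:kato}
If $w$ is bounded and $w',f\in H^\infty$, then
\begin{equation}\label{kato}
2\int wf\,\partial_x|D|^\alpha f=-(\alpha+1)\,\cN\big[\overline{w'}\big](f)-\int f^2\,|D|^\alpha w' .
\end{equation}
\end{lemma}

\begin{proof}
For $\eps>0$, let $\kappa(z)=\gamma(z^2+\eps^2)^{-\frac{1+\alpha}2}$ and $Tg=\left(\int\kappa\right)g-\kappa*g$. The kernel
$$
\Gamma(x,y)=\kappa'(x-y)\big(w(x)-w(y)\big)
$$
is symmetric, and $\int\Gamma(x,y)\,dy=-(\kappa*w')(x)$. We first use that $\kappa'$ is odd, and then that $2f(x)f(y)=f(x)^2+f(y)^2-(f(x)-f(y))^2$:
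\begin{align*}
2\int wf\,Tf'&=-\Big(\int\kappa\Big)\int w'f^2-\iint\Gamma(x,y)f(x)f(y)\\
&=-\int f^2\,Tw'+\frac12\iint\Gamma(x,y)\big(f(x)-f(y)\big)^2 .
\end{align*}
Now let $\eps\downarrow0$. The symbol $\int\kappa(z)(1-\cos z\xi)\,dz$ of $T$ increases to $|\xi|^\alpha$, so $Tf'\to|D|^\alpha f'$ and $Tw'\to|D|^\alpha w'$ in $L^2$. Moreover $\Gamma(x,y)=z\kappa'(z)\,\overline{w'}(x,y)$ with $z=x-y$, and $-z\kappa'(z)$ increases to $(\alpha+1)\gamma|z|^{-1-\alpha}$. Dominated convergence gives \eqref{kato}.
\end{proof}

\subsection{Weighted estimates for the solitary waves}

By \eqref{p}, we can fix $\lambda>1$ such that
$$
(\alpha+1)\lambda<2p\qquad\text{and}\qquad(\lambda-1)c_N\le\tfrac14c_1 .
$$
Since $\lambda>1$, there is a smooth function $\theta$ with $0\le\theta'\le\lambda$ which equals $c_j$ near each $c_j$ and is constant on $(-\infty,c_1]$ and on $[c_N,\infty)$. For $y\in[c_1,c_N]$ we have $\theta(y)\ge c_N-\lambda(c_N-y)\ge\frac34y$. As $\lambda\le\frac54$, it follows that $0\le y\theta'(y)\le2\theta(y)$ on $\R$.

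Set $\phi(t,x)=\theta(x/t)$. Then
\begin{equation}\label{phi}
c_1\le\phi\le c_N,\qquad0\le t\partial_x\phi\le\lambda,\qquad0\le x\partial_x\phi=-t\partial_t\phi\le2\phi .
\end{equation}
There is also $\eps_0>0$ such that, for $t\ge T_0$ and $\rho(t)$ as in \eqref{boot},
\begin{equation}\label{flat}
\phi(t,x)=c_j\qquad\text{if }|x-\rho_j(t)|\le\eps_0t .
\end{equation}
We define
$$
Z=\sum_j(\phi-c_j)R_j,\qquad W=|D|^\alpha R-R^2+\phi R=Z-P,
$$
where the last equality follows from \eqref{eqQ}.

\begin{lemma}\label{lem:sol}
For $t\ge T_0$ and $\rho(t)$ as in \eqref{boot},
\begin{gather}
\|R\,\partial_t\phi\|_{L^2}+\|R\,\partial_x\phi\|_{L^2}+\|(\phi-c_j)\partial_xR_j\|_{L^2}+\|\partial_xZ\|_{L^2}\lesssim t^{-\frac32-\alpha},\label{s1}\\
\|W\|_{L^2}\lesssim t^{-\frac12-\alpha},\qquad\Big|\int P\,\partial_xR_j\Big|+\Big|\int W\,\partial_xR_j\Big|\lesssim t^{-\frac32-\alpha}.\label{s2}
\end{gather}
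\end{lemma}

\begin{proof}
By \eqref{decay}, the $L^2$ norms of $R_j$ and $\partial_xR_j$ on $\{|x-\rho_j|\ge\eps_0t\}$ are $O(t^{-\frac12-\alpha})$ and $O(t^{-\frac32-\alpha})$ respectively. With \eqref{phi} and \eqref{flat}, this gives \eqref{s1} and $\|Z\|_{L^2}\lesssim t^{-\frac12-\alpha}$. The bound on $\|W\|_{L^2}$ then follows from \eqref{inter}.

The integral $\int P\,\partial_xR_j$ has two kinds of terms. If $i,j,l$ are distinct, then at each point two of the three factors of $R_iR_l\,\partial_xR_j$ are $O(t^{-1-\alpha})$. So the integral of this product is $O(t^{-2-2\alpha})$. The other terms are
$$
\int R_lR_j\,\partial_xR_j=-\frac12\int R_j^2\,\partial_xR_l,\qquad l\ne j .
$$
They are $O(t^{-2-\alpha})$, since at each point either $|\partial_xR_l|\lesssim t^{-2-\alpha}$ or $R_j^2\lesssim t^{-2-2\alpha}$. Finally, $\int Z\,\partial_xR_j=-\int R_j\,\partial_xZ$ is controlled by \eqref{s1}.
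\end{proof}

\subsection{Weighted quadratic forms}

For $f\in H^{\frac\alpha2}$, define
\begin{align*}
H(f)&=\cN[1](f)+\int(\phi-2R)f^2,\\
K(f)&=(\alpha+1)\,\cN\big[\overline{t\partial_x\phi}\big](f)+\int(x\partial_x\phi)f^2 .
\end{align*}
By \eqref{phi}, $K\ge0$. The choice of $\theta$ ensures that $H$ remains coercive when $\frac1{2p}K$ is subtracted from it.

\begin{lemma}[Coercivity]\label{lem:coer}
There is $\mu>0$ such that, for $t\ge T_0$, $\rho(t)$ as in \eqref{boot} and $f\in H^{\frac\alpha2}$,
$$
H(f)-\frac1{2p}K(f)\ge\mu\|f\|_{H^{\frac\alpha2}}^2-\frac1\mu\sum_j\bigg[\Big(\int fR_j\Big)^2+\Big(\int f\,\partial_xR_j\Big)^2\bigg].
$$
\end{lemma}

The proof is given in Appendix \ref{app}.

\section{Proof of the bootstrap estimate}\label{sec:boot}

In this section the hypotheses of Proposition \ref{prop:boot} are in force, and $t\in(t^*,S]$. In particular, \eqref{rho} holds at every such time. Powers of $t$ are compared by means of \eqref{sigma}.

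\subsection{Control of the $R_j$ directions}

\begin{lemma}\label{lem:Rj}
For $1\le j\le N$, we have $\left|\int\eta R_j\right|\lesssim t^{-p-\sigma}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eqQ} gives
\begin{equation}\label{dR}
\partial_x|D|^\alpha R_j=(2R_j-c_j)\partial_xR_j .
\end{equation}
Together with \eqref{eta} and \eqref{orth}, this yields
$$
\frac d{dt}\int\eta R_j=\int\left(2(R-R_j)\eta+\eta^2+P\right)\partial_xR_j+\sum_{l\ne j}(\rho_l'-c_l)\int R_j\,\partial_xR_l .
$$
By \eqref{boot}, \eqref{inter}, \eqref{rho} and \eqref{s2}, the right-hand side is
$$
O\big(t^{-1-\alpha-p}+t^{-2p}+t^{-\frac32-\alpha}\big)=O(t^{-1-p-\sigma}).
$$
Integrate from $t$ to $S$ and use $\eta(S)=0$.
\end{proof}

\subsection{Monotonicity}

Recall that $F(t,v)=E(v)+\frac12\int\phi v^2$ and $G(t)=F(t,u(t))-F(t,R(t))$.

\begin{lemma}\label{lem:G}
We have
\begin{align}
G(t)&=\frac12H(\eta)+O(t^{-2p-\sigma}),\label{G1}\\
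G'(t)&=-\frac1{2t}K(\eta)+O(t^{-1-2p-\sigma}).\label{G2}
\end{align}
\end{lemma}

\begin{proof}
Expanding $u=R+\eta$ gives $G=\int W\eta+\frac12H(\eta)-\frac13\int\eta^3$. So \eqref{G1} follows from \eqref{boot} and \eqref{s2}.

Since the energy is conserved, $\frac d{dt}F(t,u)=J(u)$, where
\begin{align*}
J(v)&=\frac12\int v^2\partial_t\phi+\int\phi v\,\partial_x\left(|D|^\alpha v-v^2\right)\\
&=\frac12\int v^2\partial_t\phi+\int\phi v\,\partial_x|D|^\alpha v+\frac23\int v^3\partial_x\phi .
\end{align*}
Write $J(R+\eta)=J(R)+J_1+J_2$, where $J_1$ is linear in $\eta$ and $J_2$ contains the quadratic and cubic terms. We treat the three parts in turn.

\smallskip
\noindent\emph{Terms without $\eta$.} Since $|D|^\alpha R-R^2=W-\phi R$, we have
$$
J(R)=\frac12\int R^2\partial_t\phi-\int W\partial_x(\phi R),\qquad\frac d{dt}F(t,R)=\frac12\int R^2\partial_t\phi+\int W\partial_tR .
$$
Now $\phi R=\sum_jc_jR_j+Z$ and $\partial_tR=-\sum_j\rho_j'\partial_xR_j$. By \eqref{rho} and Lemma \ref{lem:sol},
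\begin{align*}
J(R)-\frac d{dt}F(t,R)&=-\int W\partial_xZ+\sum_j(\rho_j'-c_j)\int W\partial_xR_j\\
&=O\big(t^{-2-2\alpha}+t^{-\frac32-\alpha-p}\big).
\end{align*}

\noindent\emph{Linear terms.} These are
$$
J_1=\int\eta\left(R\,\partial_t\phi+2R^2\partial_x\phi\right)+\int\phi\eta\,\partial_x|D|^\alpha R+\int\phi R\,\partial_x|D|^\alpha\eta .
$$
Insert $\phi R=\sum_jc_jR_j+Z$ in the last integral and integrate by parts. The last two integrals then add up to
$$
\sum_j\int\eta\,(\phi-c_j)\,\partial_x|D|^\alpha R_j-\int\partial_xZ\;|D|^\alpha\eta .
$$
By \eqref{dR} and \eqref{s1}, we get $|J_1|\lesssim t^{-\frac32-\alpha}\|\eta\|_{H^2}\le t^{-\frac32-\alpha-p}$.

\smallskip
\noindent\emph{Quadratic and cubic terms.} By Lemma \ref{lem:kato} with $w=\phi$, and since $t\partial_t\phi=-x\partial_x\phi$,
$$
J_2=-\frac1{2t}K(\eta)-\frac12\int\eta^2\,|D|^\alpha\partial_x\phi+\int\Big(2R\eta^2+\frac23\eta^3\Big)\partial_x\phi .
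$$
By scaling, $\||D|^\alpha\partial_x\phi\|_{L^\infty}\lesssim t^{-1-\alpha}$. By \eqref{flat}, $\|R\,\partial_x\phi\|_{L^\infty}\lesssim t^{-2-\alpha}$. Hence the last two integrals are $O(t^{-1-\alpha-2p}+t^{-1-3p})$.

All the error terms above are $O(t^{-1-2p-\sigma})$, which proves \eqref{G2}.
\end{proof}

\begin{proposition}\label{prop:energy}
We have $\|\eta(t)\|_{H^{\frac\alpha2}}^2\lesssim t^{-2p-\sigma}$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:coer}, Lemma \ref{lem:Rj} and \eqref{orth} give
\begin{equation}\label{lower}
H(\eta)-\frac1{2p}K(\eta)\ge\mu\|\eta\|_{H^{\frac\alpha2}}^2-Ct^{-2p-2\sigma}.
\end{equation}
Therefore, by Lemma \ref{lem:G},
$$
\frac d{dt}\left(t^{2p}G\right)=p\,t^{2p-1}\Big(H(\eta)-\frac1{2p}K(\eta)\Big)+O(t^{-1-\sigma})\ge-Ct^{-1-\sigma}.
$$
Since $G(S)=0$, integration from $t$ to $S$ gives $G(t)\le Ct^{-2p-\sigma}$. By \eqref{G1}, $H(\eta)\le Ct^{-2p-\sigma}$. We conclude by \eqref{lower}, because $K\ge0$.
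\end{proof}

\subsection{Control of the higher derivatives}

\begin{proposition}\label{prop:high}
For every integer $k\ge2$, we have $\|\eta(t)\|_{H^k}\le C_k$.
\end{proposition}

\begin{proof}
Set
$$
v=\partial_x^k\eta,\qquad w(t,x)=1+\int_x^\infty R(t,y)\,dy,\qquad X=\int wv^2,\qquad Y=\sum_{m=0}^k\int R\,(\partial_x^m\eta)^2 .
$$
Then $1\le w\le C$, $\partial_xw=-R$ and $\partial_tw=\sum_j\rho_j'R_j=O(R)$. Also $|D|^\alpha R=O(R)$ by \eqref{eqQ}. From \eqref{eta} and Lemma \ref{lem:kato},
\begin{align*}
X'={}&(\alpha+1)\,\cN\big[\overline R\big](v)+\int v^2\left(\partial_tw+|D|^\alpha R\right)-4\int wv\,\partial_x^{k+1}(R\eta)\\
&-2\int wv\,\partial_x^{k+1}(\eta^2)+2\int wv\,\partial_x^{k+1}\Big(\sum_l(\rho_l'-c_l)R_l-P\Big).
\end{align*}
We bound the four integrals in order.
\begin{itemize}
\item The first is $O(Y)$.
\item In the second, use the Leibniz rule. The top-order term is $\int wRv\,\partial_xv=-\frac12\int v^2\partial_x(wR)$. Every derivative of $R$ is $O(R)$, so this term and all the others are $O(Y)$.
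\item In the third, the top-order term is $2\int w\eta v\,\partial_xv=-\int v^2\partial_x(w\eta)$. For the others we use the Gagliardo-Nirenberg product estimate
$$
\|\partial_x^m\eta\;\partial_x^{k+1-m}\eta\|_{L^2}\lesssim\|\partial_x\eta\|_{L^\infty}\|v\|_{L^2},\qquad1\le m\le k .
$$
By \eqref{boot}, this integral is $O(t^{-p}X)$.
\item By \eqref{inter} and \eqref{rho}, the fourth is $O\left(t^{-p}\int R|v|\right)=O(Y+t^{-2p})$.
\end{itemize}
Hence
\begin{equation}\label{X}
X'\ge\cN\big[\overline R\big](v)-C_kY-C_kt^{-p}X-C_kt^{-2p}.
\end{equation}

It remains to absorb $Y$. On an interval $I$ of length one, the embedding $H^{k+\frac\alpha2}(I)\subset H^k(I)$ is compact. By Ehrling's lemma, for every $\delta>0$,
$$
\|\eta\|_{H^k(I)}^2\le\delta\iint_{I\times I}\frac{(v(x)-v(y))^2}{|x-y|^{1+\alpha}}\,dx\,dy+C_{k,\delta}\|\eta\|_{L^2(I)}^2 .
$$
Since $|\partial_xR|\lesssim R$, we have $\sup_IR\lesssim\inf_IR\le\overline R(x,y)$ for $x,y\in I$. Multiply the last inequality by $\sup_IR$ and sum over $I=[n,n+1]$, $n\in\mathbb Z$. This gives
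$$
Y\le C\delta\,\cN\big[\overline R\big](v)+C_{k,\delta}\|\eta\|_{L^2}^2 .
$$
With $\delta$ small depending on $k$, and by \eqref{boot}, the estimate \eqref{X} becomes
$$
X'\ge-C_kt^{-p}X-C_kt^{-2p}.
$$
Since $X(S)=0$ and $p>1$, Gronwall's lemma on $[t,S]$ gives $X(t)\le C_k$. With \eqref{boot}, this bounds $\|\eta\|_{H^k}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:boot}}

Given $s\ge0$, choose an integer $k\ge2$ such that $\left(p+\frac\sigma2\right)\left(1-\frac sk\right)\ge p+\frac\sigma4$. By interpolation and Propositions \ref{prop:energy} and \ref{prop:high},
$$
\|\eta\|_{H^s}\le\|\eta\|_{L^2}^{1-\frac sk}\|\eta\|_{H^k}^{\frac sk}\le C_st^{-p-\frac\sigma4}.
$$
This proves Proposition \ref{prop:boot}, and with it Theorem \ref{thm:main}.\qed

\appendix

\section{Coercivity of the weighted quadratic form}\label{app}

We start with the positivity property of a single solitary wave, which goes back to Weinstein \cite{W85}.

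\begin{lemma}\label{lem:single}
Let $c>0$. If $g\in H^{\frac\alpha2}\setminus\{0\}$ is orthogonal in $L^2$ to $Q_c$ and $Q_c'$, then
$$
\cN[1](g)+\int(c-2Q_c)g^2>0 .
$$
\end{lemma}

\begin{proof}
By scaling we may take $c=1$, so that the left-hand side is $\langle\cL g,g\rangle$. Let $\Lambda Q=\partial_cQ_c|_{c=1}=Q+\frac1\alpha xQ'$, which belongs to $H^2$ by \eqref{decay} and \eqref{derQ}. Differentiating \eqref{eqQ} in $c$ gives $\cL\Lambda Q=-Q$. Therefore
$$
\langle\cL\Lambda Q,\Lambda Q\rangle=-\int Q\,\Lambda Q=-\Big(1-\frac1{2\alpha}\Big)\int Q^2<0 .
$$
The functions $g$, $Q'$ and $\Lambda Q$ are linearly independent, and they are pairwise orthogonal for the form of $\cL$. If $\langle\cL g,g\rangle\le0$, this form is non-positive on a space of dimension three. But by Theorem \ref{thm:Q} it is positive definite on a subspace of codimension two, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coer}]
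Write $H(f)-\frac1{2p}K(f)=B(f)-2\int Rf^2$, where
$$
B(f)=\cN[a](f)+\int bf^2,\qquad a=1-\frac{\alpha+1}{2p}\,\overline{t\partial_x\phi},\qquad b=\phi-\frac{x\partial_x\phi}{2p}.
$$
By \eqref{phi} and the choice of $\lambda$,
$$
a\ge1-\frac{(\alpha+1)\lambda}{2p}>0,\qquad b\ge\Big(1-\frac1p\Big)c_1>0 .
$$
So $B(f)\ge\nu\|f\|_{H^{\frac\alpha2}}^2$ for a fixed $\nu>0$. By \eqref{flat}, $a(x,y)=1$ and $b(x)=c_j$ when $x$ and $y$ are both within $\eps_0t$ of $\rho_j$.

Suppose that the lemma fails for $\mu=\frac1n$ and $T_0=n$, for every large $n$. We obtain times $t_n\to\infty$, positions $\rho^n$ as in \eqref{boot} and functions $f_n$ with $\|f_n\|_{H^{\frac\alpha2}}=1$. Denote by $B_n$, $R^n_j$ and $R^n$ the corresponding objects. Since $B_n(f_n)-2\int R^nf_n^2$ is bounded below, we have
\begin{equation}\label{contra}
\limsup_n\Big(B_n(f_n)-2\int R^nf_n^2\Big)\le0,\qquad\int f_nR_j^n\to0,\qquad\int f_n\,\partial_xR_j^n\to0 .
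\end{equation}
Along a subsequence, $f_n(\cdot+\rho_j^n)$ converges to some $g_j$ weakly in $H^{\frac\alpha2}$, strongly in $L^2_{\mathrm{loc}}$ and almost everywhere. Then $g_j$ is orthogonal to $Q_{c_j}$ and $Q_{c_j}'$. Since $Q$ vanishes at infinity,
$$
\int R^nf_n^2\to\sum_j\int Q_{c_j}g_j^2 .
$$

Fix $L>0$. For large $n$, the intervals $I_j^n=[\rho_j^n-L,\rho_j^n+L]$ are disjoint, $a=1$ on $I_j^n\times I_j^n$ and $b=c_j$ on $I_j^n$. The integrands in $B_n(f_n)$ are non-negative, so we may discard everything outside these sets. Applying Fatou's lemma and then letting $L\to\infty$, we get
$$
\liminf_nB_n(f_n)\ge\sum_j\Big(\cN[1](g_j)+c_j\int g_j^2\Big).
$$
By \eqref{contra} and Lemma \ref{lem:single}, every $g_j$ vanishes. Hence $\int R^nf_n^2\to0$, and \eqref{contra} contradicts $B_n(f_n)\ge\nu$.
\end{proof}

\end{document}
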